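# Tropical Hassett spaces in genus zero: spheres, torsion and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerbu, Marcus, Peilen, Ranganathan and Salmon proved that the tropical moduli space $\Delta_{0,w}$ is homotopy equivalent to a wedge of spheres when two weights equal $1$. We show that one heavy weight suffices, and we count the spheres of every dimension. Without a heavy weight the spaces are universal: every finite connected 2-complex is a homotopy retract of some $\Delta_{0,w}$, even with two weights arbitrarily close to $1$. For equal weights we compute the whole integral homology. Its torsion is governed by the symmetric powers of the sphere spectrum, and every prime occurs.

## 1. Introduction

Let $w\in(0,1]^n$ with $\sum w_i>2$. Call $A\subseteq[n]$ **big** if $w(A)=\sum_{i\in A}w_i>1$. The space $\Delta_{0,w}$ parametrizes metric trees of total length $1$ with $n$ marked points, such that the marks at each leaf form a big set. It is the dual complex of the divisor of singular curves in Hassett's space $\overline{\mathcal M}_{0,w}$.

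It is a flag simplicial complex. Its vertices are the splits $\{A,A^c\}$ with both sides big. Two splits are adjacent when a side of one is contained in a side of the other. We regard the empty complex as $S^{-1}$ and a point as the empty wedge.

### Previous results

Vogtmann [Vog] showed that $\Delta_{0,(1^n)}$ is a wedge of $(n-2)!$ spheres of dimension $n-4$; see also [RW]. Heavy/light weights were treated in [CHMR]. The strongest results we know for other weights are those of [CMPRS]:

* If two weights equal $1$, then $\Delta_{0,w}$ is a wedge of spheres (their Theorem A). Closed formulas for the Betti numbers are given for heavy/light weights and for $(1,1,1/k,\dots,1/k)$.
* The space can be disconnected. If $w=((1/k)^n)$ with $2k+4\le n\le 3k+2$, its fundamental group is $\mathbb Z/2$ (their Theorem B).

Kannan, Li, Serpente and Yun [KLSY] later computed the Euler characteristic for all $w$, and proved that $\Delta_{g,w}$ is simply connected for $g\ge1$. Odd torsion is known in genus four [ACP]. We know of no earlier example in genus zero.

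### New results

**Theorem 1 (one heavy weight).** *Suppose $w_1\le\dots\le w_n$ and $w_1+w_n>1$; for instance, suppose $w_n=1$. Then $\Delta_{0,w}$ is homotopy equivalent to a wedge of spheres. If $b_i$ is the number of $i$-spheres, then*

$$\sum_i b_it^i=\sum_{\{A_1,\dots,A_j\}}(j-1)!\;t^{\,n-4-\sum_u(|A_u|-2)}\prod_{x\in[n-1]\setminus\bigcup A_u}\#\{u:\min A_u<x\}.$$

*The sum is over nonempty families of pairwise disjoint, inclusion-minimal big subsets of $[n-1]$.*

The wedge statement alone can also be obtained by combining [FM], [Kim] and the shelling in [CMPRS], though we have not found it recorded. Our proof is direct.

Say that $Y$ **dominates** $X$ if there are maps $X\to Y\to X$ whose composite is homotopic to the identity.

**Theorem 2 (universality).** *Let $d\ge2$ and $\delta>0$. Let $X$ be a finite $(d-2)$-connected CW complex of dimension at most $d$. Then there is a rational weight vector $w$ such that $\Delta_{0,w}$ has dimension $d$ and dominates $X$. One may require either of the following:*

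*(a) two of the weights exceed $1-\delta$, and $\Delta_{0,w}$ is connected;*

*(b) $\max w_i<(1+\delta)\min w_i$.*

Taking $X$ to be a presentation complex or a Moore space gives the following.

**Corollary.** *Every finitely presented group is a retract of the fundamental group of some connected $\Delta_{0,w}$. In particular, this fundamental group can have unsolvable word problem. For each $i\ge1$, every finitely generated abelian group is a direct summand of some $H_i(\Delta_{0,w};\mathbb Z)$.*

Finally, suppose all weights equal $c$. The space depends only on $n$ and $k=\lfloor1/c\rfloor$. It is empty if $n<2k+2$, and Theorem 1 covers $k=1$. The next theorem treats all other cases.

**Theorem 3 (equal weights).** *Let $w=((1/k)^n)$ with $k\ge2$ and $n\ge2k+2$. For integers $2\le l\le n/(k+1)$ put*

$$d_l=n-4-l(k-1),\qquad \chi_l=n!\,[x^n]\;e^{(1-l)x}\Big(\sum_{s>k}\frac{x^s}{s!}\Big)^l .$$

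*(a) The rank of $\widetilde H_i(\Delta_{0,w};\mathbb Z)$ is $|\chi_2/2-1|$ if $i=d_2$. It is $|\chi_l|/(l(l-1))$ if $i=d_l$ with $l\ge3$, and it is zero otherwise.*

*(b) If $i\ge d_2$, then $H_i(\Delta_{0,w};\mathbb Z)$ is torsion-free. Otherwise let $l$ be the largest index with $d_l>i$. The torsion subgroup is zero unless $l$ is a prime power $p^a$. In that case it is $(\mathbb Z/p)^\tau$, where $\tau$ is the coefficient of $t^i$ in*

$$t^{2l-3}\,\frac{\prod_{u=1}^{a-1}(1+t^{2p^u-1})}{\prod_{u=1}^{a}(1-t^{2p^u-2})}.$$

For $((1/2)^8)$ and $((1/3)^{10})$ this gives $H_1=\mathbb Z/2$, with $H_2=\mathbb Z^{90}$ and $\mathbb Z^{650}$ respectively. These agree with the computer calculations in [CMPRS]. For $((1/2)^{11})$ the nonzero reduced groups are
$$H_3=\mathbb Z/3,\qquad H_4=\mathbb Z^{25795},\qquad H_5=\mathbb Z^{595}.$$
For every prime $p$, the weights $((1/2)^{3p+2})$ give $H_{2p-3}=\mathbb Z/p$.

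Theorem 2 shows that "weight $1$" in Theorem 1 cannot be relaxed to "weight close to $1$". It also shows that the restricted torsion of Theorem 3 does not persist for nearly equal weights.

## 2. Proof of Theorem 1

We collapse a contractible subcomplex, following the idea of [RW].

Let $E$ be a finite linearly ordered set with nondecreasing weights in $(0,1]$ and $w(E)>1$. Let $N(E)$ be the flag complex on the big proper subsets of $E$, where two sets are adjacent if they are nested or disjoint.

Under the hypothesis of Theorem 1, every set properly containing $\{n\}$ is big. Recording the side of each split that avoids $n$ therefore identifies $\Delta_{0,w}$ with $N([n-1])$.

For big $A\subseteq E$, form $E/A$ by replacing $A$ with one new element of weight $1$, placed last in the order.

**Lemma 2.1.** *Let $e=\min E$. If $E$ is a minimal big set, then $N(E)=S^{-1}$. Otherwise*
$$N(E)\simeq\bigvee_A\Sigma N(E/A),$$
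*where $A$ runs over the minimal big sets containing $e$.*

*Proof.* The first statement is clear. Since $e$ has least weight, a big set $A\ni e$ is minimal exactly when $A-e$ is not big. So in the second case $E-e$ is big. Let $N^0$ be the induced subcomplex on the vertices $A$ for which $A-e$ is big.

Delete from $N^0$ the vertices $A\ni e$, in order of increasing size. When $A$ is deleted, each remaining neighbour contains $A$, is disjoint from $A$, or is contained in $A-e$. Thus the link of $A$ is a cone with apex $A-e$, and the deletion preserves the homotopy type. What remains at the end is a cone with apex $E-e$. Hence $N^0$ is contractible.

The vertices outside $N^0$ are the minimal big sets containing $e$. No two are adjacent, so
$$N(E)\simeq N(E)/N^0\simeq\bigvee_A\Sigma\operatorname{lk}(A).$$
The neighbours of such an $A$ are the big proper subsets of $E$ that strictly contain $A$ or avoid it. These correspond exactly to the big proper subsets of $E/A$. Thus $\operatorname{lk}(A)=N(E/A)$. ∎

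By induction, $N(E)$ is a wedge of spheres. The spheres correspond to the runs of the following process: contract a minimal big set containing the least element, and repeat until one element is left. A run with $s$ steps gives a sphere of dimension $s-2$.

While original elements remain, the least element $x$ is original, and a step is of one of two kinds.

1. It contracts a minimal big set of original elements with minimum $x$. This increases the number of new elements by one.
2. It contracts $x$ with one new element. This leaves that number unchanged.

Let $A_1,\dots,A_j$ be the sets used in steps of the first kind. Every other original element $x$ is used in a step of the second kind, for which there are $\#\{u:\min A_u<x\}$ choices. Then $j$ elements of weight $1$ remain. They are contracted in $j-1$ steps, in $(j-1)!$ ways.

For $E=[n-1]$ the number of steps is $s=j+(n-1-\sum|A_u|)+(j-1)$. Hence $s-2=n-4-\sum(|A_u|-2)$, which proves Theorem 1. ∎

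## 3. Proof of Theorem 2

We first realize $X$ by lattice cubes subject to many linear inequalities. We then trade these inequalities, one at a time, for bounds on single coordinates. The result is a slab in a Boolean lattice, which can be realized by weights. The substitution in Lemma 3.2 was suggested by the subtractive algorithms used to study discrete planes [DJT].

Fix $d$ and $X$. Replacing $X$ by $X\vee S^d$, we may assume $H_d(X)\ne0$.

**Lemma 3.1.** *Let $Y\subseteq Y'$ be finite polyhedral complexes, with $Y$ dominating $X$. Then $Y'$ dominates $X$ in each of these cases:*

*(i) all cells of $Y'$ outside $Y$ have dimension less than $d$;*

*(ii) $Y'=Y\cup Q$, where $Q$ is a $d$-cube with a facet not contained in $Y$.*

*Proof.* In case (i), any map $Y\to X$ extends to $Y'$, because $X$ is $(d-2)$-connected. In case (ii), collapsing $Q$ through that facet reduces to (i). ∎

### 3.1. Admissible cubes

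A **datum** $(I,\sigma,P)$ consists of a finite set $I$, a linear form $\sigma(y)=\sum\sigma_iy_i$ on $\mathbb R^I$ with nonnegative integer coefficients, and a compact convex polytope $P\subset\mathbb R^I$. Write $|y|=\sum y_i$ and $e_F=\sum_{i\in F}e_i$.

A **cube** will mean a set $Q=y+[0,1]^F$ with $y\in\mathbb Z^I$, $|y|=1$, and $F\subseteq I$ of size $d$. It has **bottom** $y$, **top** $y+e_F$, and set of **directions** $F$. It is **admissible** if
$$Q\subseteq P\qquad\text{and}\qquad\sigma(y)\le0\le\sigma(y+e_F).$$
Let $Y(I,\sigma,P)$ be the union of the admissible cubes.

A facet of a cube is *lower* if it contains the bottom, and *upper* otherwise. All bottoms have the same coordinate sum. So cubes sharing a lower facet have the same bottom, and cubes sharing an upper facet have the same top.

**Lemma 3.2 (substitution).** *Let $I=J\sqcup\{u,v\}$ and $I'=J\sqcup\{a,b,c\}$. Define $\pi:\mathbb R^{I'}\to\mathbb R^I$, $x\mapsto y$, by*
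$$y_u=x_a/2,\qquad y_v=-x_c,\qquad y_j=x_j\quad(j\in J).$$
*Given a compact convex polytope $P_0\subset\mathbb R^I$ and a compact interval $K$, put*
$$P=\{y\in P_0:2y_v-y_u\in K\},\qquad P'=\{x:\pi x\in P_0,\ x_b\in K\}.$$
*If $Y=Y(I,\sigma,P)$ dominates $X$, then $Y'=Y(I',\sigma',P')$ dominates $X$ for a suitable $\sigma'$.*

*Proof.* Put $\sigma'_j=\sigma_j$ for $j\in J$, and
$$\sigma'_a=M,\qquad\sigma'_b=2M-\sigma_u,\qquad\sigma'_c=4M-2\sigma_u-\sigma_v.$$
Let $s(x)=x_a+2x_b+4x_c$. The form $\sigma'-Ms$ and the compact set $P'$ do not depend on $M$. Choose the integer $M$ so large that $\sigma'$ has nonnegative coefficients and

$$\sigma'(x)\text{ has the sign of }s(x)\text{ at every lattice point }x\in P'\text{ with }s(x)\neq0.\tag{1}$$

Define a linear map $\iota:\mathbb R^I\to\mathbb R^{I'}$ by
$$\iota e_u=2e_a-e_b,\qquad \iota e_v=2e_b-e_c,\qquad \iota e_j=e_j.$$
Then $\pi\iota=\mathrm{id}$, $|\iota y|=|y|$, $\sigma'\iota=\sigma$ and $\iota^{-1}(P')=P$. Moreover $\iota(\mathbb Z^I)=\mathbb Z^{I'}\cap\ker s$.

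The **type** of a cube or unit edge in $\mathbb R^{I'}$ is the pair
$$(T,T')=(-s(\text{bottom}),\,s(\text{top})),$$
abbreviated $TT'$. The binary expansion of $T+T'$ says which of $a,b,c$ are directions. By (1), admissible cubes have $T,T'\ge0$.

*Step 1: pieces.* Consider the lattice paths
$$\gamma_u:\ 0,\ e_a,\ e_a-e_b,\ 2e_a-e_b,\qquad\qquad\gamma_v:\ 0,\ e_b,\ e_b-e_c,\ 2e_b-e_c.$$
Their edges have types $01,11,10$ and $02,22,20$ respectively. Parametrize each path by $[0,1]$, and extend it by $\gamma_i(t+1)=\gamma_i(t)+\iota e_i$. Put
$$\Phi(y)=\gamma_u(y_u)+\gamma_v(y_v)+\sum_{j\in J}y_je_j .$$
Then $\Phi=\iota$ on lattice points, and $\pi\Phi$ maps each cube into itself.

Let $Q=y+[0,1]^F$ be a cube in $\mathbb R^I$. Choose one of the three edges of $\gamma_u$ if $u\in F$, and one of the three edges of $\gamma_v$ if $v\in F$. If two edges are chosen, require them to be nonparallel. The Minkowski sum of the chosen edges with $\iota y+[0,1]^{F\cap J}$ is a cube, which we call a **piece** of $Q$. Types add, so the pieces have the following types.

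| $F\cap\{u,v\}$ | types of the pieces |
|---|---|
| $\emptyset$ | $00$ |
| $\{u\}$ | $01,\ 11,\ 10$ |
| $\{v\}$ | $02,\ 22,\ 20$ |
| $\{u,v\}$ | $03,\ 23,\ 21,\ 33,\ 12,\ 32,\ 30$ |

These are the fourteen types in $\{0,1,2,3\}^2$ other than $13$ and $31$.

Every cube of one of these types is a piece of exactly one $Q$. Indeed, the type determines the chosen edges. Subtracting their bottoms from the bottom of the cube gives a lattice point of $\ker s$, and this determines $y$.

The union of the pieces of $Q$ is $\Phi(Q)$. The only omitted sums are those of the middle edge of $\gamma_u$ with a parallel edge $\varepsilon$ of $\gamma_v$. Such a sum equals $(e_a+\varepsilon)\cup(e_a-e_b+\varepsilon)$, which is covered by the sums of $\varepsilon$ with the other two edges of $\gamma_u$.

*Step 2: $Q$ is admissible if and only if all its pieces are.* The coordinate $x_b$ is monotone along both paths. So its extreme values on $\Phi(Q)$ occur at images of vertices of $Q$. Together with $\pi\Phi(Q)\subseteq Q$, this shows that $Q\subseteq P$ implies $\Phi(Q)\subseteq P'$. The converse follows by considering the vertices of $Q$, since $P=\iota^{-1}(P')$ is convex.

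Now assume these containments. A piece with $T>0$ satisfies the condition on its bottom, by (1). There is always a piece with $T=0$. Any such piece has bottom $\iota y$, so its bottom condition is that of $Q$. The same argument applies to tops.

Let $Y''\subseteq Y'$ be the union of the pieces of admissible cubes. We have maps $\Phi:Y\to Y''$ and $\pi:Y''\to Y$, and $\pi\Phi\simeq\mathrm{id}$ by a straight-line homotopy. Hence $Y''$ dominates $X$.

*Step 3: removing the other cubes.* By Lemma 3.1(ii), it suffices to remove all other admissible cubes of $Y'$ one at a time, each having a facet that lies in no other remaining cube.

An admissible cube with $T\ge4$ has direction $c$. Consider its lower facet omitting $c$. Any other admissible cube containing this facet has the same $T$ and lacks direction $c$. It would have $T+T'\le3$, which is impossible. The same facet works for type $31$, since another cube containing it would have $T=3$ and $T+T'\le2$. So we may remove all these cubes. Using upper facets, we also remove those with $T'\ge4$ or of type $13$.

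Only the fourteen types remain. Their directions among $a,b,c$ are as follows.

| | $T'=0$ | $T'=1$ | $T'=2$ | $T'=3$ |
|---|---|---|---|---|
| $T=0$ | none | $a$ | $b$ | $ab$ |
| $T=1$ | $a$ | $b$ | $ab$ | (removed) |
| $T=2$ | $b$ | $ab$ | $c$ | $ac$ |
| $T=3$ | $ab$ | (removed) | $ac$ | $bc$ |

Pieces of one cube $Q$ with the same $T$ have the same bottom. So the following pairs of pieces share a lower facet, whose directions among $a,b,c$ are shown in parentheses:
$$10\sim11\ (\text{none}),\quad20\sim22\ (\text{none}),\quad21\sim23\ (a),\quad30\sim32\ (a),\quad32\sim33\ (c).$$

A remaining cube containing one of these facets lies in the same row of the table. Its entry is obtained from the directions in parentheses by adding at most one letter. In each case just two entries qualify, and each determines the additional direction. Thus the facet lies in no remaining cube other than the two listed.

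Using upper facets and columns, the same holds for
$$01\sim11,\quad02\sim22,\quad12\sim32,\quad03\sim23,\quad23\sim33.$$

These relations make the pieces of any $Q$ into a connected graph. If $Q$ is not admissible, then by Step 2 one of its pieces is already absent. Remove the others in order of their distance from that piece in the graph. Each has a free facet when its turn comes. Doing this for every non-admissible $Q$ leaves exactly $Y''$. ∎

### 3.2. Reduction to a Boolean slab

**Lemma 3.3.** *There is a datum in which $P$ is a product of intervals and $Y(I,\sigma,P)$ dominates $X$.*

*Proof.* Up to homotopy, $X$ is a finite simplicial complex of dimension $d$. Enlarge each maximal simplex to a $d$-simplex using new vertices, and subdivide barycentrically. We may thus assume $X$ is a pure $d$-dimensional flag complex on a vertex set $I$. Take $\sigma=0$ and
$$P=\{y\in[0,1]^I:\ y_i+y_j\le1\text{ for every non-edge }\{i,j\}\}.$$
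Then $Y$ consists of the points $y\ge0$ with $\max y_i=1$ whose support is a face of $X$. Radial projection gives $Y\cong X$.

More generally, consider polytopes given by a box and extra inequalities $\alpha y_i+\beta y_j\le1$, where $i\neq j$ and $\alpha,\beta\in\pm2^{\mathbb Z}$. We show how to reduce the number of extra inequalities while still dominating $X$.

Adjoining a dummy coordinate with range $\{0\}$ does not change $Y$. Apply Lemma 3.2 with one of $u,v$ a dummy, with $P_0=P$, and with $K$ so large that it imposes no condition on $P$. This halves or negates, as we choose, the coefficients of one chosen coordinate in the extra inequalities. It preserves their number and form.

By repeating this, we bring one extra inequality to the form $2y_v-y_u\le\lambda$. Now apply Lemma 3.2 with $P_0$ obtained by dropping that inequality, and $K=[-R,\lambda]$ for large $R$. The inequality becomes a bound on $x_b$, and the others keep their form. Induction finishes the proof. ∎

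**Lemma 3.4.** *There are a finite set $E$, nonnegative integers $(\sigma_i)_{i\in E}$, and integers $r,\theta$ such that $X$ is dominated by the order complex $\Delta(\mathcal B)$ of*
$$\mathcal B=\{A\subseteq E:\ r\le|A|\le r+d,\ \ \sigma(A)\le\theta\text{ if }|A|=r,\ \ \sigma(A)\ge\theta\text{ if }|A|=r+d\}.$$
*Moreover, $\Delta(\mathcal B)$ is connected.*

*Proof.* Take the datum of Lemma 3.3. Shrink its box to have integer endpoints, and translate it to $\prod_i[0,N_i]$. The conditions on a cube become $|y|=r$ and $\sigma(y)\le\theta\le\sigma(y+e_F)$, for some integers $r,\theta$.

Let $\mathcal P$ be the poset of lattice points of the box satisfying the conditions displayed for $\mathcal B$. It contains every lattice point between two comparable elements of $\mathcal P$.

Let $Z\subseteq\Delta(\mathcal P)$ consist of the chains whose largest and smallest elements differ by a $0/1$ vector. It triangulates the union of $Y$ with some unit cubes of dimension less than $d$. By Lemma 3.1(i), $Z$ dominates $X$.

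Add the remaining chains according to their endpoints $x<y$, in order of increasing $|y-x|$. Let $O$ be the order complex of the open interval $(x,y)$. Each step attaches the join of the edge $xy$ with $O$ along the suspension of $O$.

Since $y-x$ is not a $0/1$ vector, the coordinatewise minimum $m=y\wedge(x+e_I)$ lies in $(x,y)$. The inequalities $z\ge z\wedge m\le m$ then show that $O$ is contractible. So each step preserves the homotopy type, and $\Delta(\mathcal P)\simeq Z$.

Let $E$ contain $N_i$ ordered copies of each $i\in I$, each with value $\sigma_i$. Counting copies gives a poset map $\mathcal B\to\mathcal P$. Taking initial segments gives an order-preserving section. Hence $\Delta(\mathcal B)$ dominates $X$.

For connectedness, note that $\mathcal B$ contains all $(r+1)$-sets, and every element of $\mathcal B$ is comparable to one. Suppose two such sets $A,A'$ differ by one exchange. Since $\sigma(A\cap A')\le\sigma(A\cup A')$, at least one of $A\cap A'$ and $A\cup A'$ belongs to $\mathcal B$. ∎

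### 3.3. Choosing the weights

In both constructions below $\dim\Delta_{0,w}\le d$. Equality then follows from $H_d(X)\ne0$.

*Proof of (a).* Put $\nu_i=1-\eta\sigma_i$ for a small rational $\eta>0$. Then $\nu_i>0$ and
$$\mathcal B=\{A:\ r-\eta\theta\le\nu(A)\le r+d-\eta\theta\}.$$
The complex $\Delta(\mathcal B)$ is nonempty and not contractible, so $\emptyset,E\notin\mathcal B$. Hence $\mathcal B=\{A:\alpha<\nu(A)<\beta\}$ for some rationals $0<\alpha<\beta<\nu(E)$.

Choose a rational $\epsilon>0$ with $\epsilon\nu(E)<\min(1,\delta)$. Give $i\in E$ the weight $\epsilon\nu_i$, and add two marks $h,h'$ of weights
$$w_h=1-\epsilon\alpha,\qquad w_{h'}=1-\epsilon(\nu(E)-\beta).$$
The total weight exceeds $2$. Every big set contains $h$ or $h'$. So the vertices of $\Delta_{0,w}$ are exactly the splits
$$\{h\}\cup A\ \big|\ \{h'\}\cup(E\setminus A),\qquad A\in\mathcal B.$$
Two are adjacent exactly when the sets $A$ are nested. Thus $\Delta_{0,w}=\Delta(\mathcal B)$. ∎

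*Proof of (b).* Choose a large integer $k>d$ and new disjoint nonempty sets $U,V$ with
$$|U|+r=|V|+|E|-r-d=k.$$
Extend $\sigma$ to $U\sqcup V$ by rational values less than $-\sigma(E)$, in such a way that
$$\sigma(U)+\theta=\sigma(V)+\sigma(E)-\theta=:\Theta,$$
and $|\sigma(S)-\Theta|>\sigma(E)$ for every $S\subseteq U\sqcup V$ other than $U$ and $V$. To do this, take a generic positive rational vector $\rho$ with $\rho(U)=\rho(V)$, multiply it by a large negative integer, and correct one entry by a fixed amount.

The set $E\sqcup U\sqcup V$ has $2k+d$ elements and total $\sigma$-value $2\Theta$. Put $w_i=(1-\eta\sigma_i)/\kappa$, with $\eta>0$ small and $\kappa$ slightly less than $k-\eta\Theta$, both rational. The ratios of these weights are as close to $1$ as desired. A set $A$ is big exactly when $|A|>k$, or $|A|=k$ and $\sigma(A)\le\Theta$.

The splits $U\cup A\mid V\cup(E\setminus A)$ with $A\in\mathcal B$ therefore span a copy of $\Delta(\mathcal B)$ in $\Delta_{0,w}$.

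Since $2k+d<3k$, there are no three disjoint big sets, and every stable tree is a path. Thus $\dim\Delta_{0,w}\le d$. A $d$-simplex is given by a chain $A_0\subset\dots\subset A_d$ with $|A_i|=k+i$ and $\sigma(A_0)\le\Theta\le\sigma(A_d)$.

As $\sigma(A_d\setminus A_0)\ge0$, we have $A_d\setminus A_0\subseteq E$. So $S=A_0\setminus E$ satisfies $\sigma(S)\le\Theta\le\sigma(S)+\sigma(E)$, which forces $S=U$ or $S=V$. Hence every $d$-simplex lies in our copy of $\Delta(\mathcal B)$. Lemma 3.1(i) completes the proof. ∎

## 4. Proof of Theorem 3

Put $q=k+1\ge3$. Then $d_l=n-lq+2l-4$, which is strictly decreasing in $l$.

### 4.1. Tools

Write $\overline H_*$ for Borel–Moore homology. Our spaces are semialgebraic, so this is the reduced homology of the one-point compactification. We use three standard facts:

* the long exact sequence of a closed subset and its complement;
* the Vietoris–Begle theorem, by which a proper surjection with contractible fibres induces an isomorphism on $\overline H_*$;
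* the spectral sequence $H_a(G;\overline H_b(Z))\Rightarrow\overline H_{a+b}(Z/G)$ for a free action of a finite group $G$.

For $m\ge3$, let $V_m$ be the open cone on $\Delta_{0,(1^m)}$. It parametrizes metric trees, possibly a point, with $m$ marks and at least two marks at each leaf. By [Vog] or Theorem 1, $\overline H_*(V_m)$ is free of rank $(m-2)!$ and concentrated in degree $m-3$.

Let $\Pi_l^\diamond$ be the unreduced suspension of the order complex of proper nontrivial partitions of $[l]$. The one-point compactification of $V_{l+1}$ is $S_l$-homeomorphic to $\Pi_l^\diamond$ [Rob].

Let $Sp^l$ be the $l$-th symmetric power of the sphere spectrum. Arone and Dwyer [AD] proved that for $l\ge2$,
$$Sp^l/Sp^{l-1}\simeq\Sigma^\infty(S^l\wedge\Pi_l^\diamond)_{hS_l},$$
where the homotopy orbits are reduced and $S_l$ permutes the coordinates of $S^l$. Consequently, with $L_l=\overline H_{2l-2}(\mathbb R_{>0}^l\times V_{l+1})$,

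$$H_s(Sp^l/Sp^{l-1})\cong H_{s-2l+2}(S_l;L_l).\tag{2}$$

By Nakaoka [Nak] (see also [Kuh]), $Sp^l/Sp^{l-1}$ is contractible unless $l=p^a$ is a prime power. In that case its homology is $p$-torsion of finite type. Its mod $p$ cohomology is the length-$a$ subquotient of $\mathcal A/\mathcal A\beta$, where $\mathcal A$ is the Steenrod algebra. A basis consists of the elements $\vartheta$ and $\beta\vartheta$, where
$$\vartheta=P^{s_1}\beta^{\epsilon_1}P^{s_2}\cdots\beta^{\epsilon_{a-1}}P^{s_a},\qquad \epsilon_u\in\{0,1\},\quad s_u\ge ps_{u+1}+\epsilon_u,\quad s_a\ge1.$$
For $p=2$, read $P^s=Sq^{2s}$.

The Bockstein is exact, so the integral homology has one summand $\mathbb Z/p$ for each $\vartheta$, in the degree of $\vartheta$. Put $r_u=s_u-ps_{u+1}-\epsilon_u\ge0$ for $u<a$, and $r_a=s_a\ge1$. Then
$$\deg\vartheta=\sum_{u=1}^a r_u(2p^u-2)+\sum_{u=1}^{a-1}\epsilon_u(2p^u-1).$$
Thus the group described in Theorem 3(b) is $H_{i+1}(Sp^l/Sp^{l-1})$.

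### 4.2. Configurations on a star

Let $\Gamma_l$ be the star with $l$ labelled legs of length $1$. For $2\le l\le n/q$, let $E_l\subseteq\Gamma_l^n$ consist of the configurations with at least $q$ points at each tip. It is a cubical complex of dimension $n-lq$ with a free $S_l$-action.

The star without its tips has compactly supported Euler characteristic $1-l$. Stratifying by the sets of points at the tips gives $\chi(E_l)=\chi_l$.

**Lemma 4.1.** $\widetilde H_s(E_l)=0$ *for $s<n-lq$.*

*Proof.* More generally, require at least $q_i\ge0$ points at tip $i$, and put $m=n-\sum q_i\ge0$. We prove vanishing for $s<m$ by induction on $n$. If $m=0$, the claim is only that the space is nonempty. If all $q_i=0$, the space is contractible. So assume $m\ge1$ and $q_1\ge1$.

Separating the last point writes the space as
$$(A\times\Gamma_l)\cup\bigcup_i\big(B_i\times\{\text{tip }i\}\big).$$
Here $A$ is the space of $n-1$ points with the same requirements, and $B_i\supseteq A$ has $q_i$ replaced by $\max(q_i-1,0)$.

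The union of $A\times\Gamma_l$ with the term $i=1$ deformation retracts to $B_1$. The homology relative to this union is $\bigoplus_{i\ge2}H_*(B_i,A)$. By induction, $\widetilde H_s(A)=0$ for $s<m-1$. Also $\widetilde H_s(B_i)=0$ for $s<m$ if $q_i\ge1$, while $B_i=A$ if $q_i=0$. So $\widetilde H_s(B_1)$ and all the groups $H_s(B_i,A)$ vanish for $s<m$. ∎

### 4.3. Filtration by the number of leaves

Let $\mathcal M$ be the open cone on $\Delta_{0,w}$. It parametrizes metric trees, possibly a point, with $n$ marks and at least $q$ marks at each leaf. We have $\overline H_{i+1}(\mathcal M)=\widetilde H_i(\Delta_{0,w})$.

Let $\mathcal M_{\le l}$ be the closed locus with at most $l$ leaves, and $\mathcal M_l$ the locus with exactly $l$. The space $\mathcal M_{\le1}$ is a point. Labelling the leaves gives an $S_l$-cover $\widetilde{\mathcal M}_l\to\mathcal M_l$. In particular $\widetilde{\mathcal M}_2=\mathbb R_{>0}\times E_2$.

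For $l\ge3$, a tree consists of $l$ pendant arcs, each running from a leaf to the nearest branch point, and a remaining *core*. Record the lengths of the arcs and the core with its $l$ attaching points. Record also the positions of the marks after collapsing the core and rescaling each arc. This defines a continuous equivariant surjection

$$\widetilde{\mathcal M}_l\longrightarrow\mathbb R^l_{>0}\times V_l\times E_l.\tag{3}$$

It is proper: over a compact set, the total length is bounded and the pendant lengths are bounded away from zero. A fibre is a Cartesian power of the core, with one factor for each mark at the centre of the star. So the fibres are contractible.

Put $W_l=\overline H_{2l-3}(\mathbb R_{>0}^l\times V_l)$ for $l\ge3$, and $W_2=\mathbb Z$. This group is free abelian of rank $(l-2)!$. The facts in §4.1 give

$$\overline H_s(\mathcal M_l)\cong H_{s-2l+3}\big(C_*(E_l)\otimes_{S_l}W_l\big).\tag{4}$$

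The complex on the right consists of free abelian groups and has top degree $n-lq$. Hence

$$\overline H_s(\mathcal M_l)\text{ is zero for }s>d_l+1,\text{ and torsion-free for }s=d_l+1.\tag{5}$$

*Proof of Theorem 3(a).* The space $\mathcal M_{\le2}$ is the open cone on $E_2/S_2$. By Lemma 4.1, its rational Borel–Moore homology is concentrated in degree $d_2+1$, with rank $|\chi_2/2-1|$.

For $l\ge3$, the module $W_l$ lies in the span of the oriented top cells of $\mathbb R^l_{>0}\times V_l$. These cells correspond to trivalent trees. Each such tree has two leaves at a common vertex, and swapping them reverses the orientation of its cell. So $W_l\otimes\mathbb Q$ has no trivial summand.

By (4) and Lemma 4.1, $\overline H_*(\mathcal M_l;\mathbb Q)$ is therefore concentrated in degree $d_l+1$. Its rank is $|\chi_l|(l-2)!/l!$, by the Euler characteristic.

Inductively, $\overline H_*(\mathcal M_{\le l-1};\mathbb Q)$ lies in degrees greater than $d_l+1$. So all rational connecting maps of the filtration vanish, and (a) follows. ∎

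### 4.4. The torsion

**Proposition 4.2.** *For $2\le l\le n/q$ and $s\le d_l$,*
$$\overline H_s(\mathcal M_{\le l})\cong H_s(Sp^l/Sp^{l-1}).$$

*Proof.* Let $\mathcal C$ be the cone complex of trees in $\mathcal M_{\le l}$ with an additional point $z$, which does not count as a mark. Forgetting $z$ is proper, and its fibres are the trees themselves. Thus $\overline H_*(\mathcal C)\cong\overline H_*(\mathcal M_{\le l})$.

Let $\mathcal C_t$ be the locus with exactly $t$ leaves different from $z$. The unions $\mathcal C_{\le t}$ are closed. We first show that

$$\overline H_s(\mathcal C_{\le l-1})=0\qquad\text{for }s\le d_l.\tag{6}$$

The space $\mathcal C_{\le1}$ consists of the one-point tree and the segments with $z$ at an end. It is the open cone on $E_2$. By Lemma 4.1 its Borel–Moore homology vanishes in degrees at most $d_2$.

Let $t\ge2$, and label the $t$ leaves to obtain an $S_t$-cover $\widetilde{\mathcal C}_t$. Let $z_0$ be the point of their convex hull nearest to $z$. The tree consists of:

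* the *stalk* $[z,z_0]$, of length $\lambda\ge0$;
* $t$ pendant arcs of positive length, each ending at the first point that is a branch point or is $z_0$;
* a core, which together with its $t$ attaching points and $z_0$ is a point of $V_{t+1}$.

Collapse the core, and rescale the arcs and the stalk. If $\lambda=0$, the marks give a point of $E_t$. If $\lambda>0$, then $z$ is a leaf and carries at least $q$ marks, so we obtain a point of $E_{t+1}$.

Suppose $t<l$. Let $f:E_{t+1}\to E_t$ be induced by collapsing the last leg, and put
$$G_t=\big(E_t\sqcup(E_{t+1}\times[0,\infty))\big)\big/\big((x,0)\sim f(x)\big).$$
Using $\lambda$ as the last coordinate, we obtain a map
$$\widetilde{\mathcal C}_t\longrightarrow\mathbb R^t_{>0}\times V_{t+1}\times G_t.$$
As in (3), it is a proper surjection whose fibres are powers of the core.

The one-point compactification of $G_t$ is the mapping cone of $f$. By Lemma 4.1, $\overline H_s(G_t)=0$ for $s\le n-(t+1)q$. By the Künneth formula, $\overline H_s(\widetilde{\mathcal C}_t)=0$ for
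$$s\le(2t-2)+n-(t+1)q=d_{t+1}.$$
The same holds for the free quotient $\mathcal C_t$. Since $d_{t+1}\ge d_l$, this proves (6).

It follows that $\overline H_s(\mathcal C)\cong\overline H_s(\mathcal C_l)$ for $s\le d_l$.

On $\mathcal C_l$ the stalk has length zero, because there are at most $l$ leaves in all. So we have an equivariant proper surjection with contractible fibres
$$\widetilde{\mathcal C}_l\longrightarrow\mathbb R_{>0}^l\times V_{l+1}\times E_l.$$
Therefore
$$\overline H_s(\mathcal C_l)\cong H_{s-2l+2}\big(C_*(E_l)\otimes_{S_l}L_l\big).$$

By Lemma 4.1, $C_*(E_l)$ is the part in degrees at most $n-lq$ of a free $\mathbb ZS_l$-resolution of $\mathbb Z$. For $s\le d_l$ we have $s-2l+2<n-lq$. So the last group is $H_{s-2l+2}(S_l;L_l)$, and (2) finishes the proof. ∎

*Proof of Theorem 3(b).* Suppose $d_m\le i$. By (5) there is an exact sequence
$$0\to\overline H_{i+1}(\mathcal M_{\le m-1})\to\overline H_{i+1}(\mathcal M_{\le m})\to\overline H_{i+1}(\mathcal M_m),$$
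whose last term is torsion-free. So the first two groups have the same torsion subgroup.

If $i\ge d_2$, this applies to every $m\ge2$. Since $\mathcal M_{\le1}$ is a point, there is no torsion.

Otherwise let $l$ be the largest index with $d_l>i$. The sequence applies to every $m>l$, so the torsion of $H_i(\Delta_{0,w})$ is that of $\overline H_{i+1}(\mathcal M_{\le l})$. By Proposition 4.2, this is the finite group $H_{i+1}(Sp^l/Sp^{l-1})$ computed in §4.1. ∎
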